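# The Conditioning Function of Numerical ODE Solvers: A Short Proof of the Error Bound and of Its Linear Growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $x(t)$, $t\ge 0$, solve $\dot x=f(t,x)$ in $R^d$, with $f$ continuous and locally Lipschitz in $x$. Viswanath attached to $x(t)$ a conditioning function $E(t)$ and proved that a single step method of order $r$, with local errors at most $Kh^{r+1}$, has global error below $K(E(t)+\epsilon)h^r$ on bounded time intervals for small $h$. He also proved that $E(t)$ is bounded for trajectories attracted to a hyperbolic sink, and linearly bounded for those attracted to a hyperbolic cycle or to a normally contracting quasiperiodic torus.

We give a short, self-contained proof of these results. The error bound and the formula for $E(t)$ come from Gronwall's inequality for one integral equation. The linear bounds come from one explicit norm and a geometric series, without invariant manifold theory. For cycles, the hypothesis on $f$ is weakened to $C^1$.

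## 1. Introduction

Consider a solution $x(t)$, defined for all $t\ge0$, of the initial value problem $\dot x=f(t,x)$, $x(0)=x_0$, in $R^d$. A single step method follows the differential equation except for a small error committed at every step. Viswanath [14] described the worst possible accumulation of these errors by a continuous function $E(t)$ that does not depend on the method. If the local errors are at most $Kh^{r+1}$, then for any $T>0$ and $\epsilon>0$ the approximation $\tilde x(t;h)$ satisfies

$$\|\tilde x(t;h)-x(t)\|<K(E(t)+\epsilon)h^r,\qquad 0\le t\le T,\tag{1.1}$$

once $h$ is small. No smaller function works for all such local errors. When $f$ is continuously differentiable in $x$,

$$E(t)=\sup_{v}\Big\|\int_0^t\frac{\partial x(t)}{\partial x(s)}\,v(s)\,ds\Big\|,\tag{1.2}$$

where $v$ ranges over continuous functions with $\|v(s)\|\le1$. Throughout, vector norms are Euclidean and matrix norms are the induced ones.

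The main result of [14] consists of (1.1), (1.2) and the resulting growth estimates for autonomous systems:

$$E(t)\le C\ \text{ for a sink},\qquad E(t)\le Ct\ \text{ for a cycle or a quasiperiodic torus}.\tag{1.3}$$

Here the trajectory need not start on the attracting set. We prove all three statements in full. Our theorem numbers and comparisons refer to the preprint [14]; a revised version appeared as [15].

The proof of (1.1) and (1.2) in [14] has several independent stages. These include a matching of approximations on two different grids, a covering argument, Riemann sums together with Lusin's theorem, and a separate analysis of the nonlinear terms. We replace them by one observation. An approximation solves an integral equation whose forcing term is the running sum of the local errors. After scaling, that sum is a 1-Lipschitz function sampled on the grid. Sampling moves such a function by at most $h$, so Gronwall's inequality removes the grid.

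For (1.3), the proof in [14] treats the torus with an invariant normal bundle and the stable foliation theorem of Hirsch, Pugh and Shub [10]. It treats the cycle with the asymptotic phase theorem, and it finishes both cases with the Dini–Hukuhara–Caligo theorem. We need none of these results. The linearized flow is triangular with respect to the tangent space and its orthogonal complement, and this is enough to write down a norm that it does not expand. The cycle then requires no asymptotic phase. For the torus, the phase is the sum of a geometric series of corrections.

Let us say where the ingredients come from. The description of global errors by the linearized equation is due to Henrici [9], and the measurement of local errors by their partial sums to Spijker [12]. Grüne [7] treats discretization errors as bounded controls. The work closest to our Lemma 2.2 is that of Yu and Wang [16], who pass between discrete kicks and bounded controls in order to study the intensity of attractors.

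Error bounds near sinks are in Stuart and Humphries [13], and linear error growth on periodic orbits is in Cano and Sanz-Serna [3]. Contraction orthogonal to the vector field was used by Borg [2] and by Hartman and Olech [8]. Adapted norms are a standard device, and the last step of Lemma 5.3 is a discrete Dini–Hukuhara argument. The conclusion of Lemma 5.5 is a known case of asymptotic phase [1, 5, 6, 10]; see [11] for its history. Our contribution is the short route to Viswanath's results and the weaker hypothesis for cycles.

The paper has two parts. Sections 2, 3 and 4 prove (1.1) and (1.2), and Section 5 proves (1.3). Both parts use only calculus and the elementary theory of ordinary differential equations [4]. Section 6 contains two remarks.

## 2. Discretization Errors as a Forcing Term

We assume that $f$ is continuous, and locally Lipschitz in $x$, on an open set containing the graph of $x(t)$. Let $\alpha(h)$, $h\ge0$, be continuous and strictly increasing, with $\alpha(0)=0$.

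As in [14], an *approximation* with step $h$ is a right continuous function $\tilde x(t;h)$ with three properties:

- it starts at $x_0$;
- it solves the differential equation on each interval $[kh,(k+1)h)$;
- at each time $kh$, $k\ge1$, it jumps by $h\alpha(h)v_k$, where $\|v_k\|\le1$.

A method with local errors at most $Kh^{r+1}$ produces an approximation with $\alpha(h)=Kh^r$. Define

$$e(t;h)=\sup_{\tilde x}\|\tilde x(t;h)-x(t)\|,\qquad E(t)=\limsup_{h\to0}\frac{e(t;h)}{\alpha(h)},$$

with the supremum taken over all approximations with step $h$.

Fix $T>0$, and write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$.

**Lemma 2.1.** *Let $G(t,z)$ be continuous on $[0,T]\times R^d$ and $L$-Lipschitz in $z$, with $G(t,0)=0$. For every bounded measurable $W:[0,T]\to R^d$, the equation*

$$z(t)=W(t)+\int_0^tG(s,z(s))\,ds\tag{2.1}$$

*has a unique bounded solution $z[W]$, and*

$$\|z[W_1]-z[W_2]\|_\infty\le e^{LT}\|W_1-W_2\|_\infty .$$

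*In particular, $\|z[W]\|_\infty\le e^{LT}\|W\|_\infty$.*

*Proof.* Picard iteration gives existence. The norm $u(t)$ of the difference of two solutions satisfies $u(t)\le\|W_1-W_2\|_\infty+L\int_0^tu(s)\,ds$. Gronwall's inequality gives the estimate, and with it uniqueness. Finally, $z[0]=0$. ∎

Choose $\rho>0$ and $L$ so that

$$F(t,y)=f(t,x(t)+y)-f(t,x(t))$$

is defined and $L$-Lipschitz in $y$ for $0\le t\le T$ and $\|y\|\le\rho$. For $\|y\|>\rho$, redefine $F(t,y)$ to be $F(t,\rho y/\|y\|)$. Then $F$ is $L$-Lipschitz in $y$ on all of $R^d$, and so is

$$G_\delta(t,z)=F(t,\delta z)/\delta$$

for every $\delta>0$. Let $z_\delta[W]$ be the solution of (2.1) with $G=G_\delta$.

Let $\mathcal U$ be the set of functions $U(t)=\int_0^tv(s)\,ds$ on $[0,T]$, with $v$ measurable and $\|v(s)\|\le1$. Put $U^h(t)=U(h\lfloor t/h\rfloor)$, so that $\|U-U^h\|_\infty\le h$. By Lemma 2.1, both $z_\delta[U]$ and $z_\delta[U^h]$ are bounded by $B=Te^{LT}$. Set

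$$R_\delta(t)=\sup_{U\in\mathcal U}\|z_\delta[U](t)\|.$$

This function involves neither the grid nor $\alpha$.

**Lemma 2.2.** *If $\alpha(h)B<\rho$, then every approximation with step $h$ exists on $[0,T]$, and*

$$\Big|\frac{e(t;h)}{\alpha(h)}-R_{\alpha(h)}(t)\Big|\le he^{LT},\qquad 0\le t\le T.$$

*Proof.* Let $\delta=\alpha(h)$ and $y=\delta z_\delta[U^h]$. Then

$$y(t)=\delta U^h(t)+\int_0^tF(s,y(s))\,ds .$$

Since $\|y\|_\infty\le\delta B<\rho$, the redefinition of $F$ plays no role. Thus $x+y$ solves the differential equation between grid points. At $kh$ it jumps by $h\delta v_k$, where $v_k$ is the mean of $v$ over $[(k-1)h,kh]$.

These means lie in the unit ball, and step functions $v$ produce every sequence in the unit ball. An approximation is determined by its jumps. Hence the approximations on $[0,T]$ are exactly the functions $x+\delta z_\delta[U^h]$ with $U\in\mathcal U$, and

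$$e(t;h)/\delta=\sup_{U\in\mathcal U}\|z_\delta[U^h](t)\|.$$

By Lemma 2.1, replacing $U^h$ by $U$ changes the right side by at most $he^{LT}$. ∎

## 3. Properties of $E(t)$

The following theorem contains Theorems 4.3–4.5 and Corollary 4.6 of [14]. Taking $\alpha(h)=Kh^r$ in it gives (1.1).

**Theorem 3.1.** *The function $E(t)$ is finite, locally Lipschitz and independent of $\alpha$. For any $T>0$ and $\epsilon>0$, all sufficiently small $h$ satisfy*

$$e(t;h)<(E(t)+\epsilon)\,\alpha(h),\qquad 0\le t\le T.$$

*If $a<E(t)$, then $e(t;h)>a\,\alpha(h)$ for arbitrarily small $h$.*

*Proof.* As $h$ decreases to $0$, the number $\alpha(h)$ decreases continuously to $0$. So Lemma 2.2 gives

$$E(t)=\limsup_{\delta\to0}R_\delta(t),\qquad 0\le t\le T,$$

and $\alpha$ does not occur in this expression.

Every $z_\delta[U]$ is bounded by $B$. By (2.1), it is therefore Lipschitz in $t$ with constant $1+LB$. The same bound and Lipschitz constant hold for $\bar R_\delta=\sup_{0<\delta'\le\delta}R_{\delta'}$, and for $E$, which is the decreasing limit of $\bar R_\delta$ as $\delta\to0$. By Dini's theorem on monotone convergence, this limit is uniform on $[0,T]$. The upper bound now follows from

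$$e(t;h)/\alpha(h)\le\bar R_{\alpha(h)}(t)+he^{LT}.$$

The last assertion follows from the definition of the upper limit. ∎

## 4. $E(t)$ for Differentiable Systems

Assume now that $\partial f/\partial x$ exists and is continuous, and let $A(t)$ be its value at $(t,x(t))$. Let $\Phi(t,s)=\partial x(t)/\partial x(s)$ be the transition matrix of $\dot y=A(t)y$. The next theorem contains Theorems 5.2 and 6.2 and Corollary 6.3 of [14].

**Theorem 4.1.** *As $h\to0$, the ratio $e(t;h)/\alpha(h)$ converges to $E(t)$ uniformly on bounded intervals, and $E(t)$ is given by (1.2). In particular, $x(t)$ has the same conditioning function as the zero solution of $\dot y=A(t)y$.*

*Proof.* Put $G_0(t,z)=A(t)z$, which is also $L$-Lipschitz in $z$, and define $z_0[U]$ and $R_0$ from $G_0$ as before. Since $\partial f/\partial x$ is uniformly continuous on compact sets,

$$\kappa(\delta)=\sup_{0\le t\le T,\ \|z\|\le B}\|G_\delta(t,z)-G_0(t,z)\|\to0\qquad\text{as }\delta\to0 .$$

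The function $z=z_\delta[U]$ solves (2.1) with $G=G_0$ and forcing term

$$U(t)+\int_0^t(G_\delta-G_0)(s,z(s))\,ds .$$

This term is within $T\kappa(\delta)$ of $U$, so Lemma 2.1 gives $\|R_\delta-R_0\|_\infty\le B\kappa(\delta)$. By Lemma 2.2, $e(t;h)/\alpha(h)$ converges uniformly to $R_0(t)$. Hence $E=R_0$.

By variation of constants, $z_0[U](t)=\int_0^t\Phi(t,s)v(s)\,ds$. Taking inner products with unit vectors $\xi$, we find

$$R_0(t)=\max_{\|\xi\|=1}\int_0^t\|\Phi(t,s)^{\mathsf T}\xi\|\,ds .$$

For a maximizing $\xi$, this value is attained by $v(s)=\Phi(t,s)^{\mathsf T}\xi/\|\Phi(t,s)^{\mathsf T}\xi\|$. This $v$ is continuous because $\Phi(t,s)$ is invertible. So continuous $v$ suffice, which proves (1.2). ∎

**Corollary 4.2.** *If $\|\Phi(t,s)\|\le C$ for $t\ge s\ge0$, then $E(t)\le Ct$. If $\|\Phi(t,s)\|\le Ce^{-\mu(t-s)}$ for $t\ge s\ge0$, with $\mu>0$, then $E(t)\le C/\mu$.*

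*Proof.* By (1.2), $E(t)\le\int_0^t\|\Phi(t,s)\|\,ds$. ∎

## 5. Applications to Dynamical Systems

Let $\phi_t$ be the flow of $\dot x=f(x)$, where $f\in C^1(R^d)$. Suppose that the distance from $x(t)$ to a compact invariant set tends to zero. Then $x(t)$ is bounded, so $\|Df(x(t))\|\le L$ for some $L$ and all $t\ge0$. It follows that $\|\Phi(t,s)\|\le e^{L|t-s|}$.

In each application we choose a time $\tau>0$ and write

$$g=\phi_\tau,\qquad x_k=x(k\tau),\qquad M_k=Dg(x_k)=\Phi((k+1)\tau,k\tau).$$

Given an integer $k_0\ge0$ and times $t\ge s\ge0$, put $k=\max(k_0,\lfloor s/\tau\rfloor)$ and $l=\max(k_0,\lfloor t/\tau\rfloor)$. The factorization $\Phi(t,s)=\Phi(t,l\tau)\Phi(l\tau,k\tau)\Phi(k\tau,s)$ gives

$$\|\Phi(t,s)\|\le e^{2L(k_0+1)\tau}\,\|M_{l-1}\cdots M_k\|,\tag{5.1}$$

where an empty product is the identity. By Corollary 4.2, it therefore suffices to estimate products of the $M_k$ with large indices. Theorems 5.1, 5.2 and 5.4 below contain Theorems 7.1, 7.2 and 7.5 of [14], respectively.

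### 5.1 Hyperbolic Sinks

**Theorem 5.1.** *Let $f$ be $C^1$. Suppose that $x(t)$ tends to a fixed point $p$ at which all eigenvalues of $Df(p)$ have negative real part. Then $E(t)$ is bounded.*

*Proof.* Choose $\tau$ so that $Dg(p)=e^{\tau Df(p)}$ has norm at most $1/4$. Then $\|M_k\|\le1/2$ for all $k$ from some $k_0$ on. In (5.1) we have $l-k\ge(t-s)/\tau-k_0-1$. Hence $\|\Phi(t,s)\|\le C\,2^{-(t-s)/\tau}$, and Corollary 4.2 applies. ∎

### 5.2 Attracting Cycles of $C^1$ Systems

A periodic orbit is *hyperbolic and attracting* if its $d-1$ characteristic multipliers, those other than the trivial multiplier $1$, lie in the open unit disk.

**Theorem 5.2.** *Let $f$ be $C^1$, and suppose that $x(t)$ tends to a hyperbolic, attracting cycle $\gamma$. Then $E(t)\le Ct$ for some constant $C$ and all $t\ge0$.*

We first prove a lemma that also serves for tori. For a $d\times n$ matrix $S$ of rank $n$, put

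$$J=(S^{\mathsf T}S)^{-1}S^{\mathsf T},\qquad Q=I-SJ.\tag{5.2}$$

Then $JS=I$ and $QS=0$, and $Q$ is the orthogonal projection whose kernel is the range of $S$.

**Lemma 5.3.** *For $k\ge k_0$, let $S_k$ be $d\times n$ matrices of rank $n$, with $J_k$ and $Q_k$ given by (5.2), and let $A_k$ and $M_k$ be $d\times d$ matrices. Assume that $S_k$, $J_k$ and $A_k$ are bounded, and that*

$$A_kS_k=S_{k+1},\qquad\|Q_{k+1}A_k\|\le\tfrac12,\qquad\sum_k\|M_k-A_k\|<\infty .$$

*Then the products $M_{l-1}\cdots M_k$, $l\ge k\ge k_0$, are uniformly bounded.*

*Proof.* Let $b\ge1$ bound the norms of $S_k$, $J_k$ and $A_k$. Define

$$|u|_k=\|J_ku\|+2b^2\|Q_ku\|.$$

Since $u=S_kJ_ku+Q_ku$, we have $b^{-1}\|u\|\le|u|_k\le3b^2\|u\|$. We also have $A_ku=S_{k+1}J_ku+A_kQ_ku$, and therefore

$$\begin{aligned}|A_ku|_{k+1}&=\|J_ku+J_{k+1}A_kQ_ku\|+2b^2\|Q_{k+1}A_kQ_ku\|\\&\le\|J_ku\|+b^2\|Q_ku\|+b^2\|Q_ku\|=|u|_k .\end{aligned}$$

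It follows that $|M_ku|_{k+1}\le(1+3b^3\|M_k-A_k\|)\,|u|_k$. Multiplying these inequalities gives

$$\|M_{l-1}\cdots M_k\|\le3b^3\exp\Big(3b^3\sum_j\|M_j-A_j\|\Big).\qquad∎$$

*Proof of Theorem 5.2.* For $z$ near $\gamma$, let $Q_z$ be the orthogonal projection onto $f(z)^\perp$, and put $\Psi_t(z)=Q_{\phi_tz}D\phi_t(z)$. The identity

$$D\phi_t(z)f(z)=f(\phi_tz)\tag{5.3}$$

shows that $\Psi_t(z)=\Psi_t(z)Q_z$. Hence $\Psi_{t+s}(z)=\Psi_t(\phi_sz)\Psi_s(z)$ for $z\in\gamma$.

Let $P$ be the period, and fix $p\in\gamma$. By (5.3), $D\phi_P(p)$ is block triangular with respect to the line through $f(p)$ and its orthogonal complement. So the eigenvalues of $\Psi_P(p)$ are $0$ and the characteristic multipliers, and $\Psi_P(p)^m\to0$. For $q=\phi_sp$ with $0\le s\le P$,

$$\Psi_{mP}(q)=\Psi_s(p)\,\Psi_P(p)^{m-1}\,\Psi_{P-s}(q),$$

and the outer factors are bounded uniformly in $s$. We can therefore choose $\tau=mP$ so that $\|\Psi_\tau\|\le1/4$ on $\gamma$. By continuity, $\|\Psi_\tau(x_k)\|\le1/2$ for all large $k$.

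Apply Lemma 5.3, for large $k_0$, with $S_k=f(x_k)$ and $A_k=M_k$. The relation $A_kS_k=S_{k+1}$ is (5.3). The norms $\|J_k\|=1/\|f(x_k)\|$ are bounded because $f$ does not vanish on $\gamma$. Now (5.1) and Corollary 4.2 give the theorem. ∎

### 5.3 Normally Contracting Quasiperiodic Tori

Let $V$ be a compact invariant $C^1$ submanifold of $R^d$. The flow on $V$ is *differentiably conjugate to a quasiperiodic flow* if a $C^1$ diffeomorphism carries it to a flow $\theta\mapsto\theta+t\omega$ on the torus $T^n$. (The conjugacy is called a $C^1$ homeomorphism in [14], but Lemma 7.6 there uses the derivative of its inverse as well.) No condition is placed on the frequency vector $\omega$.

Lifting the inverse of the conjugacy gives a periodic $C^1$ map $\sigma$ from $R^n$ onto $V$ such that $S(\theta)=D\sigma(\theta)$ has rank $n$ and

$$\phi_t(\sigma(\theta))=\sigma(\theta+t\omega).\tag{5.4}$$

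Define $J(\theta)$ and $Q(\theta)$ by (5.2). The matrices $S$, $J$ and $Q$ are continuous and periodic, hence bounded and uniformly continuous.

The manifold $V$ is *normally contracting* if there are a continuous splitting $R^d=T_pV\oplus N_p$, $p\in V$, and constants $c,\mu>0$ such that

$$\big\|\Pi_{\phi_tp}\,D\phi_t(p)|_{N_p}\big\|\le ce^{-\mu t},\qquad p\in V,\ t\ge0.$$

Here $\Pi_p$ is the projection onto $N_p$ along $T_pV$. The spaces $N_p$ need not be invariant.

**Theorem 5.4.** *Let $f$ be $C^{1+\nu}$ for some $0<\nu\le1$. Suppose that $x(t)$ tends to a normally contracting manifold $V$ on which the flow is differentiably conjugate to a quasiperiodic flow. Then $E(t)\le Ct$ for some constant $C$ and all $t\ge0$.*

We begin by choosing $\tau$. Let $p=\sigma(\theta)$. The derivative $D\phi_t(p)$ maps $T_pV$ to $T_{\phi_tp}V$, which is the kernel of $Q(\theta+t\omega)$. Hence

$$Q(\theta+t\omega)\,D\phi_t(p)=Q(\theta+t\omega)\,\Pi_{\phi_tp}\,D\phi_t(p)\,\Pi_p .$$

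Since $\Pi_p$ is bounded on $V$, the right side tends to zero uniformly in $\theta$ as $t\to\infty$. Fix $\tau$ so that, with $\beta=\tau\omega$,

$$\|Q(\theta+\beta)\,Dg(\sigma(\theta))\|\le\tfrac14\qquad\text{for all }\theta.\tag{5.5}$$

**Lemma 5.5.** *There is a $\theta_*\in R^n$ such that $\|x_k-\sigma(\theta_*+k\beta)\|=O(2^{-k})$.*

*Proof.* Given $z=\sigma(\theta)+u$ with $u$ small, we advance the phase by $\beta$ and correct it by the tangential part of the error. That is, we put

$$w=g(z)-\sigma(\theta+\beta),\qquad\theta'=\theta+\beta+J(\theta+\beta)\,w .$$

By (5.4), $w=Dg(\sigma(\theta))u+o(\|u\|)$, so $\theta'-\theta-\beta=O(\|u\|)$. Expanding $\sigma$ at $\theta+\beta$, we get

$$\begin{aligned}g(z)-\sigma(\theta')&=w-S(\theta+\beta)J(\theta+\beta)w+o(\|u\|)\\&=Q(\theta+\beta)\,Dg(\sigma(\theta))\,u+o(\|u\|).\end{aligned}$$

These estimates are uniform in $\theta$, because $S$ is uniformly continuous and so is $Dg$ near $V$. By (5.5), there is an $\eta>0$ such that $\|u\|\le\eta$ implies $\|g(z)-\sigma(\theta')\|\le\|u\|/2$.

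Since $x(t)$ tends to $V$, some $x_{k_0}$ lies within $\eta$ of a point $\sigma(\theta_{k_0})$. Repeating the construction along the sequence $x_{k+1}=g(x_k)$ gives phases $\theta_k$ with

$$\|x_k-\sigma(\theta_k)\|=O(2^{-k}),\qquad\|\theta_{k+1}-\theta_k-\beta\|=O(2^{-k}).$$

Thus $\theta_k-k\beta$ converges to a limit $\theta_*$, with error $O(2^{-k})$. The lemma follows because $\sigma$ is Lipschitz. ∎

*Proof of Theorem 5.4.* Put

$$p_k=\sigma(\theta_*+k\beta),\qquad S_k=S(\theta_*+k\beta),\qquad A_k=Dg(p_k).$$

Differentiating (5.4) in $\theta$ gives $A_kS_k=S_{k+1}$, and (5.5) gives $\|Q_{k+1}A_k\|\le1/4$. The matrices $S_k$, $J_k$ and $A_k$ are bounded.

By Lemma 5.5 and Gronwall's inequality, the trajectories from $x_k$ and $p_k$ stay within $O(2^{-k})$ of each other for a time $\tau$. Since $Df$ is Hölder continuous on compact sets, the coefficients of their variational equations differ by $O(2^{-\nu k})$. Gronwall's inequality then gives $\|M_k-A_k\|=O(2^{-\nu k})$, which is summable. Lemma 5.3, (5.1) and Corollary 4.2 complete the proof. ∎

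## 6. Two Remarks

**(i)** *The linear bounds have the right order.* Let $m=\sup_s\|f(x(s))\|$, and take $v(s)=f(x(s))/m$ in (1.2). By (5.3),

$$E(t)\ge t\,\|f(x(t))\|/m .$$

So $E(t)$ grows exactly linearly for a cycle, and for a torus with $\omega\ne0$.

**(ii)** *Stability hypotheses on the nonlinear equation.* Two further statements in [14] are derived from Lyapunov functions. Both assume that $F$ is $L$-Lipschitz on a ball $\|y\|\le\rho$, with the same $L$ and $\rho$ for all $t\ge0$. Neither is used above.

Theorem 6.5 of [14] says that $E$ is bounded if the small solutions of $\dot y=F(t,y)$ satisfy $\|y(t+s)\|\le Ce^{-\mu s}\|y(t)\|$ for all $t,s\ge0$. This also follows from Lemma 2.1. Choose $\tau$ with $Ce^{-\mu\tau}\le1/2$. On $[t,t+\tau]$, compare $z_\delta[U]$ with the solution of $\dot z=G_\delta(s,z)$ that has the same value at time $t$. The two forcing terms differ by at most $\tau$, so for small $\delta$,

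$$R_\delta(t+\tau)\le\tfrac12R_\delta(t)+\tau e^{L\tau}.$$

The same inequality then holds for $E$. Since $E$ is bounded on $[0,\tau]$, it is bounded for all $t\ge0$.

Theorem 6.6 of [14] says that uniform asymptotic stability alone implies $E(t)\le Ct$. As stated in the preprint, this is false. Consider

$$\dot y_1=y_2,\qquad\dot y_2=-y_1^3-y_2^3 .$$

The function $y_1^4/4+y_2^2/2$ has derivative $-y_2^4$ along solutions, and the only trajectory contained in the line $y_2=0$ is the origin. By LaSalle's principle the origin is asymptotically stable, and uniformly so because the system is autonomous. But the linearization is $\dot y_1=y_2$, $\dot y_2=0$, and the choice $v=(0,1)$ in (1.2) gives $E(t)\ge t^2/2$.
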